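\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{fact}[prop]{Fact}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\def\tp{\mathrm{tp}}
\def\stp{\mathrm{stp}}
\def\acl{\mathrm{acl}}
\def\dcl{\mathrm{dcl}}
\def\cb{\mathrm{Cb}}
\def\Aut{\mathrm{Aut}}
\def\UU{\mathfrak U}
\def\PP{\mathcal P}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title{Unimodularity beyond strongly minimal dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia and Wagner characterised unimodularity for non-multidimensional theories with strongly minimal dimensions. Their theorem is extended to totally transcendental theories whose dimensions are associated to arbitrary minimal types, or to one-based groups of any rank. In finite Lascar rank a criterion is given which does not need non-multidimensionality, and in the original setting unimodularity is shown to be equivalent to MS-measurability. Two counterexamples show that neither total transcendence nor the condition on the dimensions of infinite rank can be omitted.
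\end{abstract}
\maketitle

\section*{Introduction}
Hrushovski \cite{Hr92} constructed a multiplicative degree, the Zilber function, on any unimodular minimal type, and used it to prove local modularity. Kestner and Pillay \cite{KP} separated unimodularity from its functional variant for definable sets. They also observed that for strongly minimal structures it amounts to measurability in the sense of Macpherson and Steinhorn \cite{MS}, or \emph{MS-measurability}. Garc\'ia and Wagner \cite[Theorem 3.14]{GW} then proved that for a non-multidimensional theory with strongly minimal dimensions three conditions agree: unimodularity, functional unimodularity, and unimodularity of all strongly minimal types. Such theories are totally transcendental of finite Lascar rank, and the case of infinite rank is left open in \cite[Section 4]{GW}.

Our main result, Theorem \ref{main}, extends their theorem to totally transcendental non-multidimensional theories in which each dimension is associated to a minimal type or to a one-based group. This class contains theories of infinite rank, as well as every totally transcendental non-multidimensional theory of finite Lascar rank.

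The paper is arranged as follows. Section 1 attaches a modulus to an automorphism of a pair of algebraically closed sets, and shows it to be multiplicative in towers. In Section 2 this yields a preservation theorem for analysable types of arbitrary rank (Theorem \ref{analysable}). In Section 3 we characterise functional unimodularity for all totally transcendental theories (Theorem \ref{FU}), and deduce the main result.

Section 4 treats finite Lascar rank. Theorem \ref{finiterank} characterises unimodularity through minimal types, with no assumption on the number or kind of the dimensions. Theorem \ref{MS} adds MS-measurability to the three conditions of Garc\'ia and Wagner. The closest earlier results are \cite[Proposition 3.1]{KP} and Van Abel's counting theorem for pseudofinite uncountably categorical structures \cite{VA}. For supersimple theories of finite rank, Evans \cite{Ev} has shown that unimodularity does not imply MS-measurability.

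One would like unimodularity of any superstable non-multidimensional theory to be decided by its regular types. In Section 5 we show that this is false already in Lascar rank $2$. It is also false for $\omega$-stable theories, even if functional unimodularity is assumed in addition.

We work in a monster model $\UU$ of $T^{eq}$, where $T$ is complete with infinite models. \emph{Unless stated otherwise, $T$ is totally transcendental.} Definable means definable with parameters, and lower case letters are finite tuples. \emph{Closed} means algebraically closed, and $C$ is \emph{finitely generated} over $B$ if $C=\acl(Bc)$ for some $c$. By superstability, every closed set between $B$ and $C$ is then finitely generated over $B$. We write $m(a/A)$ for the number of realisations of an algebraic type, and $\deg(a/A)$ for the finite number of extensions of $\tp(a/A)$ to $\acl(A)$. A type is \emph{based on} $A$ if it is a non-forking extension of a stationary type over $A$; every type over a closed set is based on a finite subset. A type is \emph{minimal} if it is stationary of Lascar rank $1$. Our general reference is \cite{P}.

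\section{Moduli}
We begin with the notions of \cite{GW}, which do not require total transcendence.

\begin{definition}[Unimodularity]
For $a$ and $b$ interalgebraic over $A$ put
\[\Delta_A(a,b)=\frac{m(b/Aa)}{m(a/Ab)}.\]
\begin{enumerate}
\item $T$ is \emph{unimodular} if $\Delta_A(a,b)=1$ whenever moreover $a\equiv_Ab$.
\item A stationary type is \emph{unimodular} if $\Delta_A(a,b)=1$ whenever $A$ contains its domain and $a,b$ are interalgebraic realisations of its non-forking extension to $A$.
\item $T$ is \emph{functionally unimodular} if there are no non-empty definable sets $X,Y$ with a $k$-to-$1$ and an $\ell$-to-$1$ definable surjection $X\to Y$, where $k\neq\ell$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{ratio}
Let $B\supseteq A$ be closed, with $ab\ind_AB$.
\begin{enumerate}
\item The type $\tp(b/Aa)$ has $\deg(ab/A)/\deg(a/A)$ non-forking extensions to $Ba$. Each is the only non-forking extension of its restriction to $\acl(A)a$, and these restrictions are conjugate over $Aa$.
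\item If $a,b$ are interalgebraic over $A$, then $\Delta_A(a,b)=\Delta_B(a,b)\deg(b/A)/\deg(a/A)$.
\item If $a,b,c$ are interalgebraic over $A$, then $\Delta_A(a,b)\Delta_A(b,c)=\Delta_A(a,c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The extensions in (1) correspond to the non-forking extensions of $\tp(ab/A)$ to $B$ which contain $\tp(a/B)$. These are determined by their restrictions to $\acl(A)$. As $\Aut(\UU/A)$ acts transitively on the extensions of a type to $\acl(A)$, we obtain (1). In the situation of (2) it follows that $m(b/Aa)=m(b/Ba)\deg(ab/A)/\deg(a/A)$; now exchange $a$ and $b$ and divide. For (3), note that $\Delta_A(a,b)=m(abc/Aa)/m(abc/Ab)$.
\end{proof}

So unimodularity of a stationary type depends only on its global non-forking extension, with which we often identify it. Call two global types $p,q$ \emph{linked} if they have interalgebraic realisations $a,b$ over a closed set $A$ on which both are based. This is an equivalence relation, and for minimal types it is non-orthogonality. If $p$ is unimodular, Lemma \ref{ratio} shows that so is $q$, that $m_p^q=\Delta_A(a,b)$ depends only on $p$ and $q$, and that $m_p^qm_q^r=m_p^r$; see also \cite[Corollaries 1.8 and 3.10]{GW}.

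\begin{definition}[Modulus]
Let $B$ be closed and $C=\acl(Bc)$, and let $\sigma\in\Aut(\UU)$ stabilise $B$ and $C$ setwise. The \emph{modulus} of $\sigma$ on $C$ over $B$ is
\[\delta_\sigma(C/B)=\Delta_B(c,\sigma c).\]
\end{definition}

Since $\Delta_B(\sigma c,\sigma c')=\Delta_B(c,c')$, Lemma \ref{ratio}(3) shows that this does not depend on $c$, and that $\delta_{\sigma^k}(C/B)=\delta_\sigma(C/B)^k$. When $\sigma$ fixes $B$ pointwise we recover the modular function of the locally compact group $\Aut(C/B)$, as in \cite{Hr92}. It will be essential to let $\sigma$ move $B$. The analogue in difference algebra is the quotient of limit degree by inverse limit degree, which is known to be multiplicative in towers (see \cite{CH}).

\begin{prop}\label{tower}
Let $A\subseteq B\subseteq C$ be closed sets stabilised by $\sigma$, with $C$ finitely generated over $A$.
\begin{enumerate}
\item $\delta_\sigma(C/A)=\delta_\sigma(C/B)\,\delta_\sigma(B/A)$.
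\item If $D\supseteq A$ is closed and stabilised by $\sigma$, and $C\ind_AD$, then $\delta_\sigma(\acl(CD)/D)=\delta_\sigma(C/A)$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (2) is Lemma \ref{ratio}(2). For (1), write $C=\acl(Ac)$, and choose $b$ such that $B=\acl(Ab)$ and $\tp(\sigma^{-1}c,c,\sigma c/B)$ is based on $b$. Put $b'=\sigma b$ and $c'=\sigma c$. Then $\tp(cc'/B)$ is based both on $Ab$ and on $Ab'$. We have
\[\delta_\sigma(C/A)=\Delta_A(bc,bc')\,\Delta_A(bc',b'c').\]
The first factor is $\Delta_{Ab}(c,c')=\Delta_B(c,c')$. As $\tp(c'/Ab)$ and $\tp(c'/Ab')$ are stationary, the second is
\[\frac{m(b'/Abc')}{m(b/Ab'c')}=\frac{m(b'/Ab)}{m(b/Ab')}=\delta_\sigma(B/A).\qedhere\]
\end{proof}

\begin{lemma}\label{constants}
Let $M$ be closed. Then $T$ is unimodular if and only if $\delta_\sigma(C/M)=1$ for every $C$ finitely generated over $M$ and every $\sigma\in\Aut(\UU/M)$ stabilising $C$.
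\end{lemma}
\begin{proof}
Necessity is clear. Conversely, let $a\equiv_Ab$ be interalgebraic over $A$. Both multiplicities are attained over a finite subset of $A$; absorbing it into $a$ and $b$ we may assume $A=\emptyset$. Put $M_0=\acl(\emptyset)$ and choose $\sigma$ with $\sigma a=b$. By Lemma \ref{ratio}(2) we have $\Delta_\emptyset(a,b)=\delta_\sigma(\acl(a)/M_0)$. As $\deg(a/\emptyset)$ is finite, $a'=\sigma^ka$ has the same type as $a$ over $M_0$ for some $k\ge1$. We may assume $a\ind_{M_0}M$. Then $a\equiv_Ma'$, and
\[\Delta_\emptyset(a,b)^k=\Delta_{M_0}(a,a')=\Delta_M(a,a')=1.\qedhere\]
\end{proof}

\section{Analysability in arbitrary rank}
Fix a closed set $M$. In this section $P$ denotes the set of realisations of a partial type over $M$, and $\bar P=\acl(MP)$. For closed $E\supseteq M$ put $E^P=E\cap\bar P$.

Recall that for closed $B\supseteq M$ the type $\tp(C/B)$ is \emph{foreign} to $P$ if $C\ind_Dx$ for all $x\in P$ and all $D\supseteq B$ with $C\ind_BD$. A type is \emph{analysable} in a family $\PP$ of such sets if none of its non-algebraic extensions to a closed set is foreign to every $P\in\PP$. This is the usual reformulation of the definition by towers of internal types. It is preserved under extensions, and under non-forking restrictions to closed sets containing $M$.

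\begin{definition}[Full unimodularity]
The set $P$ is \emph{fully unimodular} if $\tp(e/M)$ is unimodular for every $e\in\bar P$.
\end{definition}

By \cite[Corollary 3.11]{GW}, a stationary type which is almost internal to a unimodular minimal type is unimodular. Hence \emph{the set of realisations of a unimodular minimal type over $M$ is fully unimodular}. Groups provide a second source of examples.

\begin{lemma}\label{groups}
Let $G$ be a connected one-based group definable over a model $M$. If $e\in\acl(MG)$, then $\tp(e/M)$ is linked to the generic type of a connected definable group.
\end{lemma}
\begin{proof}
By \cite{HP}, $G$ is abelian, and every stationary type in a one-based group definable over $M$ is generic in a coset of a connected $M$-definable subgroup. Take $g\in G^n$ with $e\in\acl(Mg)$, and let $\stp(g/Me)$ be generic in $g+H$. The image $\bar g$ of $g$ in $G^n/H$ lies in $\acl(Me)$, and $g\ind_{M\bar g}e$, whence $e\in\acl(M\bar g)$. Finally, $\tp(\bar g/M)$ is a translate of the generic type of a connected definable subgroup of $G^n/H$.
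\end{proof}

The next lemma is a standard use of canonical bases.

\begin{lemma}\label{morley}
\begin{enumerate}
\item If $E\supseteq M$ is closed, then $E\ind_{E^P}\bar P$.
\item Let $B\supseteq M$ be closed, and suppose $\tp(C/B)$ is not foreign to $P$. Let $(C_i:i\ge1)$ be a Morley sequence in this type, and $D_n=\acl(BC_1\ldots C_n)$. Then $D_{n+1}^P\ne D_n^P$ for some $n\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $x\in\bar P$, the canonical base $\cb(x/E)$ lies in $E$. It is definable over a Morley sequence in $\tp(x/E)$, so it also lies in $\bar P$.

(2) Suppose not. By (1) applied to $\bigcup_nD_n$, this Morley sequence in $\tp(C/B)$, and hence any other, is independent of $\bar P$ over $B$. Consider $x\in P$ and a closed $D\supseteq B$ with $C\ind_BD$. Let $I$ be a Morley sequence in $\tp(Cx/D)$, independent of $Cx$ over $D$. Together with its copies in $I$, the set $C$ forms a Morley sequence over $B$, so $C\ind_BIx$. As $E=\cb(Cx/D)\subseteq\dcl(I)$, we get $C\ind_BEx$. Moreover $C\ind_{BEx}D$. Thus $C\ind_BDx$, and $\tp(C/B)$ is foreign to $P$, a contradiction.
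\end{proof}

We can now generalise \cite[Theorem 3.13]{GW}. Arbitrary parameters witnessing non-orthogonality are not respected by a given automorphism. We replace them by a Morley sequence, on which the automorphism acts diagonally.

\begin{theorem}\label{analysable}
Let $\PP$ be a family of fully unimodular sets over $M$. Let $M\subseteq B\subseteq C$ be closed, finitely generated over $M$, and stabilised by $\sigma\in\Aut(\UU/M)$. If $\tp(C/B)$ is $\PP$-analysable, then $\delta_\sigma(C/B)=1$.

In particular, every $\PP$-analysable type over a closed set containing $M$ is unimodular.
\end{theorem}
\begin{proof}
We use induction on the ordinal $U(C/B)$, for all $B$, $C$ and $\sigma$ at once. We may assume $C\ne B$. Choose $P\in\PP$ to which $\tp(C/B)$ is not foreign, and take $C_i$, $D_i$ and $n$ from Lemma \ref{morley}(2).

Transport $\sigma|_C$ to each $C_i$. The resulting maps agree on $B$, so their union is elementary by stationarity. It extends to some $\tau\in\Aut(\UU/M)$, which stabilises every $D_i$. By Proposition \ref{tower}(2),
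\[\delta_\sigma(C/B)=\delta_\tau(C_{n+1}/B)=\delta_\tau(D_{n+1}/D_n).\]
The closed sets $E_0=D_n^P$, $E=D_{n+1}^P$ and $B'=\acl(D_nE)$ are finitely generated over $M$ and stabilised by $\tau$. As $E\ind_{E_0}D_n$, Proposition \ref{tower} and full unimodularity give
\[\delta_\tau(B'/D_n)=\delta_\tau(E/E_0)=\frac{\delta_\tau(E/M)}{\delta_\tau(E_0/M)}=1.\]
Since $D_n\subsetneq B'\subseteq D_{n+1}$, we have $U(D_{n+1}/B')<U(D_{n+1}/D_n)=U(C/B)$. So $\delta_\tau(D_{n+1}/B')=1$ by induction, and $\delta_\sigma(C/B)=1$ by Proposition \ref{tower}(1).

For the last assertion, let $a,b$ be interalgebraic realisations of a $\PP$-analysable type over a closed $A\supseteq M$. Choose a closed $B\subseteq A$, finitely generated over $M$, with $ab\ind_BA$. Now apply the first part to $C=\acl(Ba)$ and some $\sigma\in\Aut(\UU/B)$ with $\sigma a=b$.
\end{proof}

A \emph{dimension} is a non-orthogonality class of regular types, and $T$ is \emph{non-multidimensional} if there are boundedly many dimensions. A dimension is \emph{associated} to a type if it is non-orthogonal to it, and to a definable group if it is associated to some type in that group.

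\begin{corollary}\label{nmd}
Let $T$ be non-multidimensional, and let $\PP$ be a family of partial types over $M$ such that every dimension is associated to a type extending one of them. Then $T$ is unimodular if and only if every member of $\PP$ is fully unimodular.
\end{corollary}
\begin{proof}
Every non-algebraic type is non-orthogonal to a regular type, so every type over $M$ is $\PP$-analysable. Apply Theorem \ref{analysable} and Lemma \ref{constants}. The converse is clear.
\end{proof}

\section{Functional unimodularity}
We now determine what functional unimodularity says about types.

\begin{definition}[Volume]
A \emph{volume} is a finitely additive function $\mu$ from the definable sets to $[0,\infty]$, with $\mu(\emptyset)=0$, such that $\mu(X)=k\mu(Y)$ whenever there is a definable $k$-to-$1$ surjection $X\to Y$.
\end{definition}

\begin{fact}[Tarski; see {\cite[Theorem 9.1]{Wag}}]\label{tarski}
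Let $x$ be an element of a commutative monoid such that $(n+1)x+y\ne nx$ for all $y$ and all $n<\omega$. Then some monoid homomorphism to $[0,\infty]$ maps $x$ to $1$.
\end{fact}

\begin{prop}\label{volume}
An arbitrary complete theory is functionally unimodular if and only if for every non-empty definable $X$ there is a volume $\mu$ with $0<\mu(X)<\infty$.
\end{prop}
\begin{proof}
$(\Leftarrow)$ Given surjections onto $Y$ with fibre sizes $k$ and $\ell$ and the same domain, we have $k\mu(Y)=\ell\mu(Y)$ for every volume $\mu$.

$(\Rightarrow)$ Write $X\approx Y$ if for some $k\ge1$ there is a definable set with definable $k$-to-$1$ surjections onto both $X$ and $Y$. Fibre products show that $\approx$ is transitive. It is compatible with disjoint union, since $k$ can be replaced by any multiple. So the classes $[X]$ form a commutative monoid, whose zero class contains only empty sets. If $X\to Y$ is a $k$-to-$1$ surjection, then $k$ disjoint copies of $X$ witness $[X]=k[Y]$. Hence any homomorphism to $[0,\infty]$ gives a volume.

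Let $x=[X]\ne0$, and suppose $(n+1)x+y=nx$. Put $u=x+y\ne0$. Then $nx+u=nx$, and adding $ny$ gives $(n+1)u=nu$. If $u=[Y]$, some definable set therefore maps onto $Y$ both $k(n+1)$-to-$1$ and $kn$-to-$1$, a contradiction. Thus Fact \ref{tarski} applies to $x$.
\end{proof}

For a unimodular global type $p$ and a definable set $X$ put
\[\mu_p(X)=\sum\{m_p^q: q\text{ a global type in $X$ linked to }p\}.\]

\begin{theorem}\label{FU}
A totally transcendental theory is functionally unimodular if and only if every non-empty definable set $X$ contains a unimodular global type $p$ with $\mu_p(X)<\infty$.
\end{theorem}
\begin{proof}
$(\Leftarrow)$ It is enough to see that $\mu_p$ is a volume. Let $f:X\to Y$ be a $k$-to-$1$ surjection, and $q$ a type in $Y$ linked to $p$. Realise $q$ by $b$ over a model $N$ over which $f$ is defined and on which $q$ is based. The preimages of $b$ realise types $q_1,\ldots,q_r$ over $N$, which give all global types above $q$. If $k_i$ of the preimages realise $q_i$, then $m_q^{q_i}=k_i$. So $\sum_im_p^{q_i}=k\,m_p^q$. Summing over $q$ gives $\mu_p(X)=k\mu_p(Y)$.

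$(\Rightarrow)$ Take a volume $\mu$ with $\mu(X)=1$, and put $\mu(q)=\inf_{Y\in q}\mu(Y)$ for global types $q$. Choose $Y\subseteq X$ of least Morley rank and degree with $\mu(Y)>0$. It has degree $1$, and its generic type $p$ satisfies $\mu(p)=\mu(Y)\in(0,1]$.

Suppose $a,b$ link $p$ to $q$ over a closed set $A$, and let $r$ be the global non-forking extension of $\tp(ab/A)$. Any set in $r$ can be shrunk, within $r$, so that the first projection is exactly $m(b/Aa)$-to-$1$ onto its image. These images are cofinal in $p$. Hence $\mu(r)=m(b/Aa)\mu(p)$, and symmetrically $\mu(r)=m(a/Ab)\mu(q)$. Thus
\[\mu(q)=\Delta_A(a,b)\,\mu(p).\]
Taking $q=p$ shows that $p$ is unimodular. Finitely many types can be separated by disjoint sets, so $\mu_p(X)\mu(p)\le\mu(X)$.
\end{proof}

\begin{corollary}\label{generic}
If $T$ is unimodular, it is functionally unimodular. If $T$ is functionally unimodular, then all strongly minimal types and the generic types of all connected definable groups are unimodular.
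\end{corollary}
\begin{proof}
Linked types have the same Morley rank, so for the first assertion we can take $p$ of maximal Morley rank in $X$.

For the second, let $p$ be given by Theorem \ref{FU} for $X$. Algebraic types are linked to one another with ratio $1$. So if $X$ is strongly minimal, $p$ is its non-algebraic type. If $X$ is a connected group, the translates of $p$ are linked to $p$ with ratio $1$, so there are finitely many of them. Then the stabiliser of $p$ has finite index, and $p$ is the generic type.
\end{proof}

The first assertion and the strongly minimal case are in \cite[Theorems 2.12 and 3.14]{GW}. Locally modular strongly minimal groups were treated in \cite[Proposition 3.4]{KP}.

\begin{theorem}\label{main}
Let $T$ be totally transcendental and non-multidimensional, and suppose that each dimension is associated to a minimal type or to a one-based definable group. The following are equivalent:
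\begin{enumerate}
\item $T$ is unimodular.
\item $T$ is functionally unimodular, and all minimal types of Morley rank greater than $1$ are unimodular.
\item All minimal types, and the generic types of all connected definable groups of infinite Lascar rank, are unimodular.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)\Rightarrow(3)$ follows from Corollary \ref{generic}.

$(3)\Rightarrow(1)$: For each dimension choose an associated minimal type if there is one, and otherwise an associated one-based group, which we may take connected. Let $M$ be a model over which all of these are defined. The chosen minimal types are fully unimodular, and every type of finite Lascar rank is analysable in them. By Theorem \ref{analysable}, all stationary types of finite Lascar rank are unimodular. Together with (3), this shows that every connected definable group has a unimodular generic type. So the chosen groups are fully unimodular by Lemma \ref{groups}, and we conclude by Corollary \ref{nmd}.
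\end{proof}

With strongly minimal dimensions, the second clauses of (2) and (3) are empty, and we recover \cite[Theorem 3.14]{GW}. In general the second clause of (2) is needed, by \cite[Example 2.13]{GW}.

\begin{corollary}\label{cases}
Let $T$ be totally transcendental and non-multidimensional.
\begin{enumerate}
\item If all types have finite Lascar rank, then $T$ is unimodular if and only if its minimal types are.
\item If each dimension is associated to a strongly minimal type or to a one-based definable group, then $T$ is unimodular if and only if it is functionally unimodular.
\end{enumerate}
\end{corollary}
\begin{proof}
In finite Lascar rank every dimension is associated to a minimal type, which gives (1). In (2), every minimal type is linked to a strongly minimal type or, by Lemma \ref{groups}, to the generic type of a connected group. So functional unimodularity implies condition (3) of the theorem, by Corollary \ref{generic}.
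\end{proof}

\section{Finite rank and measurability}
In this section we drop non-multidimensionality, and assume that all types have finite Lascar rank. The following notion comes from \cite{Hr92}, where it concerns a single minimal type.

\begin{definition}[Zilber function]
A \emph{Zilber function} is an automorphism-invariant map $Z$ from complete types to $\mathbb Q_{>0}$ such that:
\begin{enumerate}
\item[(Z1)] $Z(a/A)=m(a/A)$ if $a\in\acl(A)$;
\item[(Z2)] $Z(ab/A)=Z(ba/A)=Z(a/Ab)\,Z(b/A)$;
\item[(Z3)] $Z(p)$ is the sum of the values of $Z$ on the non-forking extensions of $p$ to any given larger set.
\end{enumerate}
\end{definition}

\begin{fact}\label{gst}
\begin{enumerate}
\item If $T$ is unimodular, all minimal types are locally modular \cite{Hr92}. In finite Lascar rank this implies that $T$ is one-based, so $A\ind_{A\cap B}B$ for all closed $A,B$ (\cite{Bu}; \cite[Proposition 2.5.8]{P}).
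\item A locally modular minimal type over a closed set $B$ is non-orthogonal to a modular minimal type over $B$. Two non-orthogonal modular minimal types over $B$ have realisations which are interalgebraic over $B$ (\cite{Hr87}; \cite[Sections 2.5 and 5.2]{P}).
\end{enumerate}
\end{fact}

\begin{theorem}\label{finiterank}
Let $T$ be totally transcendental, with all types of finite Lascar rank. The following are equivalent:
\begin{enumerate}
\item $T$ is unimodular.
\item Every global minimal type $p$ is unimodular, and $m_p^{\tau p}=1$ for every $\tau\in\Aut(\UU)$ such that $\tau p$ is non-orthogonal to $p$.
\item $T$ has a Zilber function.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$: The number $m_p^{\tau p}$ is unchanged if we replace $p$ by a linked type $q$, since $m_{\tau p}^{\tau q}=m_p^q$. Among the finitely generated closed sets on which some type linked to $p$ is based, choose $B$ of least Lascar rank over $\emptyset$. We may assume that $p$ is based on $B$.

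We claim that $\tau B=B$. Put $B_0=B\cap\tau B$. As $B\ind_{B_0}\tau B$ and $p$ is non-orthogonal to a type over $\tau B$, it is non-orthogonal to some type $\tp(a/B_0)$. So there are a closed $D\supseteq B$ and $x\models p|D$ such that, for a suitable choice of $a$, we have $a\ind_{B_0}D$ and $x\in\acl(Da)$. By one-basedness there is $e\in\acl(B_0a)\cap\acl(Dx)$ outside $B_0$. Then $e\ind_{B_0}D$, and $e$ is interalgebraic with $x$ over $D$. Hence $\tp(e/B_0)$ is linked to $p$. By minimality $U(B_0)=U(B)=U(\tau B)$, which proves the claim.

By Fact \ref{gst}(2) we may take $p$ modular over $B$, and find $a\models p|B$ and $b\models\tau p|B$ interalgebraic over $B$. Extend $\tau|_B$ to an automorphism $\sigma$ with $\sigma a=b$, and put $C=\acl(Ba)$. By Proposition \ref{tower},
\[m_p^{\tau p}=\delta_\sigma(C/B)=\frac{\delta_\sigma(C/\acl(\emptyset))}{\delta_\sigma(B/\acl(\emptyset))}.\]
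Numerator and denominator equal $1$, by unimodularity and Lemma \ref{ratio}(2).

$(2)\Rightarrow(3)$: Choose one minimal type $p_i$ for each orbit of $\Aut(\UU)$ on the non-orthogonality classes of minimal types. If $q$ is linked to $\tau p_i$, put $z(q)=m_{\tau p_i}^q$. By (2) this is well defined. It is invariant, and $z(r)=m_q^r\,z(q)$ for linked $q,r$.

We define $Z$ by induction on the rank, starting from (Z1). Suppose it has been defined and satisfies the axioms in rank less than $n$, where $n\ge1$. Let $q$ be a global type of rank $n$. It is non-orthogonal to a minimal type, so there are a model $N$ on which it is based, $a\models q|N$, and $e\in\acl(Na)$ with $U(e/N)=1$. Put
\begin{equation}\label{defZ}
Z(q)=\frac{z(e/N)\,Z(a/Ne)}{m(e/Na)}.
\end{equation}
By Lemma \ref{ratio}(1) and (Z3), this is unchanged if $N$ is enlarged independently of $a$. So to see that it is well defined, it suffices to compare two choices $e,e'$ over the same $N$. Applying (Z2) to $ae'$ over $Ne$ in both orders, we can rewrite (\ref{defZ}) as
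\[z(e/N)\,Z(e'/Ne)\cdot\frac{Z(a/Nee')}{m(ee'/Na)}.\]
If $e$ and $e'$ are interalgebraic over $N$, this is symmetric in $e,e'$ by the choice of $z$. That settles the case $n=1$, where $Z=z$. Otherwise $e\ind_Ne'$, so $Z(e'/Ne)=z(e'/N)$, and the expression is again symmetric.

For an arbitrary type of rank $n$ put $Z(a/A)=\deg(a/A)Z(q)$, where $q$ is any global non-forking extension. Invariance under automorphisms and under permutation of variables is clear, as is (Z3).

It remains to check (Z2) when $U(ab/A)=n$. If $N\supseteq A$ is a model with $ab\ind_AN$, Lemma \ref{ratio}(1) gives $Z(a/Ab)=Z(a/Nb)\deg(ab/A)/\deg(b/A)$. So we may assume $A=N$. If $b\in N$, the identity follows from (\ref{defZ}) and induction. Otherwise we may assume that there is $e\in\acl(Nb)$ with $U(e/N)=1$. By induction,
\[Z(ab/N)=\frac{z(e/N)\,Z(b/Ne)\,Z(a/Nbe)}{m(e/Nab)}=Z(b/N)\,\frac{m(e/Nb)\,Z(a/Nbe)}{m(e/Nab)}.\]
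The last fraction is $Z(a/Nb)$, by (Z2) for $\tp(ae/Nb)$, which has rank less than $n$.

$(3)\Rightarrow(1)$: If $a$ and $b$ are interalgebraic over $A$, then $m(b/Aa)Z(a/A)=m(a/Ab)Z(b/A)$. If $a\equiv_Ab$ we can cancel.
\end{proof}

In the multidimensional theory of \cite[Example 3.12]{GW} all minimal types are unimodular, and it is the second half of condition (2) that fails.

\begin{definition}[MS-measurability; see {\cite[Definition 2.1]{KP}}]
$T$ is \emph{MS-measurable} if there is a map $h=(\dim,\mu)$ from the non-empty definable sets to $\mathbb N\times\mathbb R_{>0}$ such that:
\begin{enumerate}
\item For each formula $\varphi(x,y)$, the function $b\mapsto h(\varphi(\UU,b))$ takes finitely many values, each on an $\emptyset$-definable set.
\item $h(X)=(0,|X|)$ for finite $X$.
\item The dimension of a finite disjoint union is the greatest dimension of a part, and its measure is the sum of the measures of the parts of that dimension.
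\item If all fibres of a definable surjection $X\to Y$ have value $(d,\nu)$, then $h(X)=(\dim Y+d,\nu\mu(Y))$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{MS}
Suppose $T$ is non-multidimensional and has strongly minimal dimensions, in the sense of \cite{GW}. Then $T$ is unimodular if and only if it is MS-measurable. This applies to all uncountably categorical theories and to all groups of finite Morley rank.
\end{theorem}
\begin{proof}
As in \cite{GW}, the theory is totally transcendental by \cite[Corollaire 2.14]{Po}. All Lascar ranks are finite, since a type of rank $\omega$ would be orthogonal to all minimal types. An MS-measurable theory is clearly functionally unimodular, and hence unimodular by Corollary \ref{cases}.

Conversely, let $T$ be unimodular, with Zilber function $Z$. Let $\dim X$ be the supremum of the Lascar ranks of the global types in $X$, and let $\mu(X)$ be the sum of $Z(q)$ over those of rank $\dim X$. By (Z3) the sum can be computed over any set over which $X$ is defined. Conditions (2)--(4) then follow from (Z1), (Z2) and additivity of Lascar rank. We have to prove finiteness and condition (1).

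Fix a model $M$ over which a strongly minimal set for each dimension is defined. Call $X=\varphi(\UU,b)$ \emph{steady} if it is empty, or if $h(X)$ is finite and $h(\varphi(\UU,b'))=h(X)$ for all $b'$ satisfying some formula of $\tp(b/M)$. This does not depend on the choice of $\varphi$ and $b$, and is preserved under finite disjoint unions. We prove by induction on $n$:
\begin{enumerate}
\item[$(a_n)$] Every global type $q$ of rank $n$ contains a steady set in which $q$ is the only global type of rank at least $n$.
\item[$(b_n)$] Every definable set of dimension at most $n$ is steady.
\end{enumerate}
Both are clear for $n=0$. Assume them below $n$. Then every type of Lascar rank $k<n$ has Morley rank $k$, by induction on $k$ using $(a_k)$. Moreover, $(b_{n-1})$ gives:
\begin{enumerate}
\item[$(*)$] If $X$ is steady of dimension $n$, and $X'\subseteq X$ is definable with $\dim(X\setminus X')<n$, then $X'$ is steady.
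\end{enumerate}

To prove $(a_n)$, choose a model $N\supseteq M$ on which $q$ is based, $a\models q|N$, and $e\in\acl(Na)\setminus N$ in a strongly minimal set $D$ defined over $M$. Put $k=m(e/Na)$. Take $\psi(x,e,c)\in\tp(a/Ne)$ of least Morley rank and degree, with $c\in N$, such that $\psi(a,y,c)$ isolates $\tp(e/Na)$. Then $h(\psi(\UU,e,c))=(n-1,Z(a/Ne))$. By $(b_{n-1})$ this value persists for all $(e',c')$ satisfying some $\theta(y,w)\in\tp(ec/M)$, which we may assume to imply $y\in D$. Put
\[W_{c'}=\{(x,y):\psi(x,y,c')\wedge\theta(y,c')\}.\]
For $c'$ satisfying a suitable formula of $\tp(c/M)$, the set $\theta(\UU,c')$ is cofinite in $D$, and so $h(W_{c'})=(n,Z(ae/N))$. Thus $W_c$ is steady. As $Z$ is positive, its only global type of rank $n$ is the non-forking extension of $\tp(ae/N)$.

Let $X_{c'}$ be the set of $x$ above which $W_{c'}$ has exactly $k$ points, and let $W'_{c'}$ be the part of $W_{c'}$ above $X_{c'}$. Since $(a,e)\in W'_c$, this set is steady by $(*)$. As $W'_{c'}\to X_{c'}$ is $k$-to-$1$ for every $c'$, the set $X_c$ is steady, with $h(X_c)=(n,Z(ae/N)/k)=(n,Z(q))$. This proves $(a_n)$.

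By compactness, a set of dimension at most $n$ is covered by finitely many sets given by $(a_0),\ldots,(a_n)$. All definable subsets of these are steady, by $(*)$ and $(b_{n-1})$. This proves $(b_n)$.

By compactness again, every definable set has finite dimension, and so is steady. Hence $b\mapsto h(\varphi(\UU,b))$ takes finitely many values, each on an $M$-definable set. These sets are invariant under $\Aut(\UU)$, and therefore $\emptyset$-definable.
\end{proof}

\section{Two counterexamples}
We first show that Theorem \ref{main} and Corollary \ref{cases}(1) fail for superstable theories.

\begin{theorem}\label{ex1}
There is a superstable non-multidimensional theory of Lascar rank $2$ whose minimal types are all unimodular, but which is neither unimodular nor functionally unimodular.
\end{theorem}
\begin{proof}
Let $F=\mathbb F_2(t)$. For each place $v$ of $F$ let $O_v\subset F$ be its valuation ring, and write $0$ and $\infty$ for the zero and the pole of $t$. Put $L_0=\{0\}$, and $L_v=O_v$ for $v\ne0$. Define
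\[H=\bigoplus_vF/L_v,\qquad G=\bigoplus_vO_v/L_v\cong O_0,\qquad V=H/G=\bigoplus_vF/O_v,\]
and for $f\in F^\times$ put
\[\Gamma_f=\bigoplus_v\{(x+L_v,fx+L_v):x\in F\}\le H^2.\]
Let $T$ be the theory of the abelian structure $(H,+,G,\Gamma_f:f\in F^\times)$. Recall that such a theory is stable, and that definable sets are Boolean combinations of cosets of pp-definable subgroups. Every stationary type is generic in a coset of a connected intersection of pp-definable subgroups.

A pp-formula in $n$ variables defines the direct sum of the subgroups it defines in the summands $(F/L_v)^n$. Their preimages in $F^n$ have the form
\[\Phi_v=\{x:\exists y\ (\alpha(x,y)\in L_v^r\wedge\beta(x,y)\in O_v^s)\}\]
for $F$-linear maps $\alpha,\beta$ independent of $v$. Let $W\subseteq W'\subseteq F^n$ be the projections of $\ker\alpha\cap\ker\beta$ and of $\ker\alpha$. Each $\Phi_v$ is an $O_v$-module containing $W$. As the residue fields are finite, any two $O_v$-lattices in a finite-dimensional $F$-vector space are commensurable. Hence:
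\begin{itemize}
\item for $v\ne0$ the group $\Phi_v$ is commensurable with $W+O_v^n$, with equality for almost all $v$;
\item $\Phi_0$ is commensurable with $W+(W'\cap O_0^n)$.
\end{itemize}
Taking $n=1$, a proper pp-definable subgroup of $H$ is finite or commensurable with $G$. So $H$ is connected, $G$ has Lascar rank $1$, and $V$ is strongly minimal. It follows that $T$ is superstable of Lascar rank $2$, and that every non-algebraic type is non-orthogonal to the generic type of $G^0$ or of $V$.

We check that these two types are unimodular; all minimal types are then unimodular by \cite[Corollary 3.10]{GW}. Let $E$ be $G^0$ or $V$, and let $a,b$ be interalgebraic generic elements of $E$ over a sufficiently saturated model $N$. After a translation, $\tp(ab/N)$ is the generic type of a connected subgroup $\Lambda\le E^2$, and
\[m(b/Na)=|\Lambda\cap(0\times E)|,\qquad m(a/Nb)=|\Lambda\cap(E\times0)|.\]
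By compactness these two finite groups are pp-definable. If $E=G^0$ they are finite $O_0$-submodules of $O_0$, and so trivial.

If $E=V$, then $\Lambda$ itself is pp-definable. Since it is infinite with finite fibres, the space $W$ attached to its preimage in $H^2$ is a line $\{(x,fx):x\in F\}$ with $f\ne0$. The image of $\Gamma_f$ in $V^2$ has finite index in $\Lambda$, and so equals $\Lambda$. The two finite groups are therefore
\[\bigoplus_v(fO_v+O_v)/O_v\qquad\text{and}\qquad\bigoplus_v(f^{-1}O_v+O_v)/O_v.\]
They have the same order, because the divisors of poles and of zeros of $f$ have the same degree.

On the other hand, $t^{-1}L_v\subseteq L_v$ for all $v$. So $\Gamma_{1/t}$ is the graph of a surjective endomorphism of $H$, whose kernel $tO_\infty/O_\infty$ has order $2$. Thus $T$ is not functionally unimodular. As $H$ is connected, this endomorphism maps the generic type $2$-to-$1$ onto itself, so $T$ is not unimodular either.
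\end{proof}

Next we show that the hypothesis on the dimensions in Theorem \ref{main} cannot be omitted. The following theory satisfies condition (2) of that theorem, and hence also (3) by Corollary \ref{generic}.

\begin{theorem}\label{ex2}
There is an $\omega$-stable non-multidimensional theory which is functionally unimodular, and whose regular types are all unimodular, but which is not unimodular.
\end{theorem}
\begin{proof}
For $2\le n\le\infty$ let $T_n$ be the following theory, with non-empty sorts $K,S,X,Y$.
\begin{itemize}
\item $K$ is a non-trivial $\mathbb Q$-vector space.
\item $S$ is a directed path with $n$ vertices and successor function $s$. For $n=\infty$ it is a model of the limit theory of the finite paths.
\item $K$ acts freely on $Y$, and the orbits are the fibres of a surjection $(\pi,\lambda):Y\to X\times S$. We call $\lambda(y)$ the \emph{level} of $y$.
\item A function $g$ maps the points of $Y$ not on the last level $2$-to-$1$ onto those not on the first level, and $\lambda g=s\lambda$.
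\item The graph on $X\cup Y$ with edges $\{y,\pi y\}$ and $\{y,gy\}$ has no cycles.
\end{itemize}
Models are obtained by growing a tree freely from one vertex. From now on, vertices, paths and components refer to this graph.

\emph{Types.} Call a set $A$ of real elements \emph{full} if it contains $0$ and the ends of $S$, and is closed under the following: the vector space operations; $s^{\pm1}$, $\pi$, $\lambda$, $g$ and $g^{-1}$; translation by $K\cap A$; differences of points in one orbit; and paths between its vertices. Over a full set $A$ consider three kinds of step, namely adjoining
\begin{enumerate}
\item[(a)] an element of $K\setminus A$, or one of $S\setminus A$;
\item[(b)] a point $y$ with prescribed $\pi y,\lambda y\in A$, whose orbit misses $A$;
\item[(c)] an element of $X$ whose component misses $A$.
\end{enumerate}
In each case the new vertices of the generated full set are produced freely, as there are no cycles. So its isomorphism type over $A$ is determined by the step.

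Any element is reached in finitely many steps. Indeed, a path leaving $A$ does so at a point $y$ with $\pi y\in A$. After adjoining $\lambda y$, we obtain $y$ either by (b) or by adjoining an element of $K$. Hence isomorphisms between small full sets have the back-and-forth property in saturated models. Thus $T_n$ is complete, and by counting the possible steps it is $\omega$-stable. All steps are non-algebraic, so the full sets are exactly the sets algebraically closed in the real sorts.

The sort $K$, and $S$ if $n=\infty$, is strongly minimal. Both are unimodular, as interalgebraic generic elements are interdefinable. Steps (a) and (b) realise minimal types non-orthogonal to $K$ or $S$, so a vertex connected to $A$ has finite Lascar rank over $A$.

Step (c) realises the non-forking extension of a stationary type $p$ over $\emptyset$, whose forking extensions thus have finite rank. These ranks are unbounded: if $y_i$ lies above $x_i\in X$ on the first level and $x_{i+1}=\pi gy_i$, then $U(x_k/x_0)\ge k$. So $U(p)=\omega$. Every non-algebraic type is non-orthogonal to $K$, $S$ or $p$, whence $T_n$ is non-multidimensional. The types of finite rank are orthogonal to $p$, and therefore analysable in $K$ and $S$. So Theorem \ref{analysable} applies to them.

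Let $N$ be a model, $C$ a closed set finitely generated over $N$, and $R$ the set of real elements of $C$.

\emph{Claim 1: $U(C/R)$ is finite.} Choose a tuple $\bar x$ from $X$, of least length, such that $U(C/R\bar x)$ is finite. Its entries lie in distinct components, which all miss $R$. Let $N'\supseteq C$ be a model with $\bar x\ind_CN'$, and suppose some $x_i$ is at finite distance $d$ from $N'$. Then two independent realisations of $\tp(x_i/C)$ are at distance at most $2d$, so any two are at distance at most $4d$. The centre of this bounded subset of a tree is a vertex or an edge fixed by $\Aut(\UU/C)$. Hence the component of $x_i$ meets $R$, a contradiction. Therefore $\bar x$ is an independent tuple of realisations of $p|N'$. So $\bar x\ind_RC$, and the claim follows.

\emph{Claim 2: If $S\cap C\subseteq N$ and $\sigma\in\Aut(\UU/N)$ stabilises $C$, then $\delta_\sigma(C/N)=1$.} Define the \emph{block} of $y\in Y\cap R$ to be its closure under $g$, $g^{-1}$ and translation by $K\cap C$. As $R$ is finitely generated over $N$, only finitely many components meet $R$ and miss $N$. In each of them $R$ consists of a finite subtree, the blocks of its points in $Y$, and the images of these blocks under $\pi$. Replacing $\sigma$ by a power, we may assume that it stabilises each of these components and each block in them.

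In the $i$-th of these $r$ components choose $v_i\in R$, in $Y$ if possible. If this is not possible, $v_i$ is the only vertex of $R$ in its component, and $\sigma v_i=v_i$. Put $B_0=\acl(N\cup(K\cap C))$ and $B_i=\acl(B_{i-1}v_i)$. These sets are stabilised by $\sigma$. Both $U(B_0/N)$ and, by Claim 1, $U(C/B_r)$ are finite. So $\delta_\sigma(B_0/N)=\delta_\sigma(C/B_r)=1$ by Theorem \ref{analysable}.

Now suppose $v_i\in Y$. Its component misses $B_{i-1}$. By the description of types, for $y$ in its block and $k\in K\cap C$ we have
\[\Delta_{B_{i-1}}(y,y+k)=1\qquad\text{and}\qquad\Delta_{B_{i-1}}(y,gy)=\tfrac12,\]
the latter whenever $gy$ is defined. We can pass from $v_i$ to $\sigma v_i$ by translations and applications of $g$ and $g^{-1}$. The two points have the same level, since $\sigma$ fixes $S\cap C$. So $g$ and $g^{-1}$ are used equally often, and $\delta_\sigma(B_i/B_{i-1})=1$. The claim follows from Proposition \ref{tower}.

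\emph{Conclusion.} For finite $n$ we have $S\subseteq N$. So $T_n$ is unimodular by Claim 2 and Lemma \ref{constants}, and hence functionally unimodular. A failure of functional unimodularity is expressed by a single sentence, and $T_\infty$ is the theory of a non-principal ultraproduct of models of the $T_n$. Thus $T_\infty$ is functionally unimodular.

In $T_\infty$ all stationary types of finite rank are unimodular by Theorem \ref{analysable}. If $\tp(c/N)$ is regular of infinite rank, then $\acl(Nc)$ contains a realisation of $p|N$, by Claim 1. So $\tp(c/N)$ is orthogonal to $S$, and it is unimodular by Claim 2, applied to its non-forking extensions to models.

Finally, take $y\in Y$ with $\lambda y\notin N$, in a component missing $N$. Then $y\equiv_Ngy$ and $\Delta_N(y,gy)=\frac12$. So $T_\infty$ is not unimodular.
\end{proof}

\section{Further remarks}
The dimension of infinite rank in Theorem \ref{ex2} is trivial. We do not know whether functional unimodularity implies unimodularity for a totally transcendental non-multidimensional theory whose trivial dimensions are all strongly minimal. Corollary \ref{cases} leaves open the non-trivial dimensions of infinite rank which are not associated to a one-based group. By Corollary \ref{nmd}, the question is whether functional unimodularity makes them fully unimodular.

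It is suggested in \cite[Section 4]{GW} that the theory be carried over to simple theories. By Theorem \ref{ex1}, analysability in boundedly many unimodular types of rank $1$ does not imply unimodularity even in the superstable case. Such an extension will therefore need a substitute for the finite bases used in Proposition \ref{tower}.

\end{document}
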